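\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ll}{\mathscr{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppb}{{\bar{\mathfrak{p}}}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\flb}{{\bar{\mathfrak{l}}}}
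\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fmb}{{\bar{\mathfrak{m}}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\HS}{\mathtt{HS}}
\newcommand{\AJ}{\mathtt{AJ}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}

\title{Cup products of theta classes and the anticyclotomic Euler system of a modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Castella and Do that extends a diagonal class to an anticyclotomic Euler system for an ordinary newform of weight $2r\geq 2$ twisted by an anticyclotomic Hecke character. The hypotheses, the bottom classes and the local conditions are the same as theirs. Our classes are cup products of two CM classes on a single modular curve. The CM classes obey a distribution relation like that of Siegel units, and the tame norm relation follows, with the exact Euler factor, by multiplying two such relations.
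\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $f=\sum a_nq^n$ be a newform of weight $2r\geq 2$ on $\Gamma_0(N_f)$, and let $\chi$ be an anticyclotomic Hecke character of an imaginary quadratic field $K$ of discriminant $-D_K$. Fix a prime $p\nmid 6N_f$ and embeddings of $\overline\Q$ into $\mathbf{C}$ and $\overline\Q_p$. Let $\cO$ be the ring of integers of a large enough finite extension of $\Q_p$, with maximal ideal $\mathfrak{P}$. Writing $V_f^\vee$ for the dual of Deligne's representation, put
\[
V_{f,\chi}=V_f^\vee(1-r)\otimes\chi^{-1},
\]
and let $T_{f,\chi}\subset V_{f,\chi}$ be the lattice of \S\ref{subsec:f}.

Castella and Do \cite{CD} obtained an anticyclotomic Euler system for $V_{f,\chi}$ from diagonal cycles on triple products of modular curves of growing level. We reprove their theorem by an argument on one modular curve, modelled on Kato's construction of zeta elements.

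\subsection{Main results}

The standing hypotheses are those of \cite[Thm.~A]{CD}:
\begin{gather}
\text{$p=\pp\ppb$ splits in $K$, with $\pp$ induced by the $p$-adic embedding;}\tag{spl}\label{spl}\\
a_p\in\cO^\times;\tag{ord}\label{ord}\\
\text{$p$ does not divide the class number $h_K$.}\tag{cn}\label{cn}
\end{gather}
We take $\chi=\chi_0\phi$, where $\phi$ factors through the Galois group $\Gamma^-$ of the anticyclotomic $\Z_p$-extension and
\begin{equation}
\text{$\chi_0$ is a ring class character of conductor $c$ prime to $pN_f$.}\tag{cond}\label{cond}
\end{equation}

\subsubsection{The Euler system}

Write $K[n]$ for the largest $p$-extension of $K$ in the ring class field of conductor $n$, and $\cN(n)$ for the set of squarefree products of split primes not dividing $np$. Choose a factorization $\ell=\fl\flb$ of each split prime; this gives $m=\fm\fmb$ for $m\in\cN(1)$. The symbol $\Frob_\fl$ denotes a geometric Frobenius, and
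\[
P_\fl(X)=\det\bigl(1-X\Frob_\fl\mid V_{f,\chi}^\vee(1)\bigr)
=1-a_\ell\ell^{-r}\chi(\fl)X+\ell^{-1}\chi(\fl)^2X^2.
\]

\begin{thmA}
Assume \eqref{spl}, \eqref{ord}, \eqref{cn} and \eqref{cond}. There are two families of classes
\[
z_{m,s}\in H^1(K[mp^s],T_{f,\chi}),\qquad m\in\cN(N_fc),\quad s\geq 0,
\]
with the following properties.
\begin{enumerate}
\item In each family, for all $m$, $s$ and all primes $\ell$ with $m\ell\in\cN(N_fc)$,
\[
\Norm^{K[mp^{s+1}]}_{K[mp^s]}z_{m,s+1}=z_{m,s},\qquad
\Norm^{K[m\ell p^{s}]}_{K[mp^s]}z_{m\ell,s}=P_\fl(\Frob_\fl)\,z_{m,s}.
\]
\item In each family, $(z_{1,s})_s$ is a twist of a component of the big diagonal class attached to $f$ and two CM Hida families.
\item The first family lies in the relaxed-strict Selmer groups, and the second in the ordinary Selmer groups.
\end{enumerate}
\end{thmA}

Part (1) is \cite[Thm.~A]{CD}. Zero classes would also satisfy it, so we prove (2) and (3) as well. The precise statements, for all admissible CM families and test vectors, are Theorems~\ref{thm:main} and~\ref{thm:local}. They correspond to Theorem~3.4.2, Remark~3.4.3 and Theorem~4.2.1 of \cite{CD}.

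The idea is as follows. A CM Hida family gives classes $\theta(E,P)$ in $H^1$ of the curve classifying pairs $(E,P)$, with $P$ a point of order $m$. Given two such families, we sum $\theta_1(E,P)\cup\theta_2(E,Q)$ over the bases $(P,Q)$ of $E[m]$, recording the Weil pairing of $P$ and $Q$. The Galois actions on the Weil pairing and on the two classes combine to an anticyclotomic character. Taking the norm from $m\ell$ to $m$ forgets the Weil pairing at $\ell$. What is left is a sum over pairs of distinct lines in $E[\ell]$, which is computed in Proposition~\ref{prop:key}.

\subsubsection{Applications}

The results of \cite{CD} on the Bloch--Kato conjecture and on the Iwasawa main conjecture use the Euler system only through the three statements just listed. They therefore hold with the classes constructed here. Their deduction, from the theory of Jetchev--Nekov\'a\v{r}--Skinner and an explicit reciprocity law, is unchanged and is not repeated.

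\subsection{Relation to previous works}

The proof in \cite{CD} starts from the patched CM modules of Lei--Loeffler--Zerbes \cite{LLZ} and from a table of degeneracy relations for the diagonal classes of Bertolini--Seveso--Venerucci \cite{BSV}. The first norm relation it produces has an extra factor $\ell-1$. That factor is removed by studying the cohomology of a quotient of the threefold by diamond operators. The remaining factor matches the Euler factor only modulo $\ell-1$, so the classes are then altered by the lemmas of \cite[\S9.6]{Rub}. The argument is carried out in weight $(2,2,2)$, then for a conjugate variant, and then in families. The later constructions in \cite{Mar,Do} follow the same pattern. The general method of Cai--Fan--Lai \cite{CFL} requires a character of the subgroup which, as they point out, does not exist for the triple product.

We use none of these steps. One calculation gives the exact Euler factor, in every weight and for both families. Beyond Hida theory, the construction rests on one deep result, the multiplicity one theorem of Wiles (Theorem~\ref{thm:wiles}). The patching in \cite{LLZ} uses that theorem together with Ihara's lemma, which we do not need. Triple products appear only when we identify the bottom class and check the local conditions. For the latter we quote Nekov\'a\v{r}--Nizio\l{} \cite{NN}, on whose work the corresponding result of \cite{BSV} used in \cite{CD} also depends.

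Several ideas are borrowed. The shape of the construction is Kato's \cite{Kat}. Burungale and Sangiovanni Vincentelli \cite{BS} introduced theta classes in the CM submodule of \'etale cohomology as substitutes for Eisenstein classes, and built an Euler system from the cup product of a theta class with an Eisenstein class. We adopt their viewpoint and terminology, though not their results. Our Proposition~\ref{prop:theta} is a dual form of \cite[Cor.~5.2.6]{LLZ}, weakened enough to have a short direct proof, and its operator $s_\ell$ is dual to the norm map used there. Lemma~\ref{lem:cup} is a version of the pullback description of diagonal classes given by Huang--Kazi--Marannino \cite{HKM}. The function $\Det_1$ below, and the method of Theorem~\ref{thm:local}, come from \cite{BSV}. Independent torsion points sorted by their Weil pairings occur at the prime $p$ in the twisted diagonal cycles of Darmon--Rotger \cite{DR}. To our knowledge, the new points are the use of two theta classes at the tame primes and the resulting exact norm relation.

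\section{Preliminaries}

We write $\varepsilon$ for the $p$-adic cyclotomic character, $\omega$ for the Teichm\"uller character and $\cc$ for complex conjugation. For a character $\eta$ of $G_K$ we put $\eta(\fl)=\eta(\Frob_\fl)$, so that $\varepsilon(\fl)=\ell^{-1}$. For squarefree $m$ prime to $p$, let
\[
\Delta_m=(1+p\Z_p)\times\prod_{\ell\mid m}G_\ell,\qquad \Lambda_m=\cO[\![\Delta_m]\!],\qquad \Lambda=\Lambda_1,
\]
where $G_\ell$ is the $p$-part of $(\Z/\ell\Z)^\times$. Thus $\Delta_m$ is a direct factor of $(\Z_p\times\Z/m\Z)^\times$. Group-like elements are written in brackets. In particular $[d]_p$ and $[d]_m$ are given by the projections to $\Delta_m$ of units $d$ of $\Z_p$ and of $\Z/m\Z$.

Cohomology is continuous \'etale cohomology, and a bar denotes base change to $\overline\Q$. Constructions with sheaves of continuous functions are made modulo each open ideal of the coefficient ring, and then passed to the limit.

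\subsection{Modular curves and Hecke operators}

\subsubsection{Modular curves}

Let $N\geq 5$ be prime to $p$. Let $Y=Y_N$ be the affine curve over $\Q$ classifying elliptic curves $E$ with a point of order $N$ and a subgroup $C_p$ of order $p$. For squarefree $m$ prime to $Np$, let $X_m\to Y$ be the profinite \'etale cover with fibre
\[
\bigl\{(y,P)\in T_pE\times E[m]\;:\; y\bmod p\notin C_p,\ \text{$P$ of exact order $m$}\bigr\}.
\]
Torsion points are identified with the tuples of their primary components. Let $\cM_m$ be the sheaf of $\cO$-valued measures on the fibres of $X_m$. Scaling $(y,P)$ makes it a sheaf of $\Lambda_m$-modules.

Pushing all level structures to $E'=E/C_p$ identifies $X_m$ with $\varprojlim_sY_1(Nmp^s)$. Indeed, the image $y'$ of $y$ is primitive, and $E$ is recovered as $E'/\langle y'\bmod p\rangle$. Hence
\[
\bH(Nm):=H^1(\bar Y,\cM_m(1))=\varprojlim_s H^1\bigl(\bar Y_1(Nmp^s),\cO(1)\bigr),
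\]
with limit under the trace maps. We write $\bH_c(Nm)$ for the version with compact supports.

In degree zero the trace maps are multiplication by $p^2$, so $H^0(\bar Y,\cM_m)=0$. For any character $\eta\colon G_K\to\Lambda_m^\times$, the Hochschild--Serre spectral sequence therefore gives
\begin{equation}\label{eq:lift}
H^1\bigl(Y_K,\cM_m(1)\otimes\eta^{-1}\bigr)=\{u\in\bH(Nm)\;:\;\sigma u=\eta(\sigma)u\ \text{ for all }\sigma\in G_K\}.
\end{equation}
Since $Y$ is affine, $H^2(\bar Y,\cF)$ vanishes for all our sheaves $\cF$, and the same spectral sequence gives
\[
\HS\colon H^2(Y_K,\cF)\longrightarrow H^1\bigl(K,H^1(\bar Y,\cF)\bigr).
\]

\subsubsection{Hecke operators}

Let $\ell\nmid Nmp$ be prime, and let $Y(\ell)\to Y$ classify subgroups $C\subset E$ of order $\ell$. We write $\sum_C$ for the trace from $Y(\ell)$ to $Y$, and omit the pullback from the notation. For a class $u$ on $Y$, let $u_C$ be its pullback to $Y(\ell)$ under $E\mapsto E/C$. Here level structures and coefficients are identified by the dual isogeny $E/C\to E$. Then
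\[
(u\cup v)_C=u_C\cup v_C,\qquad \sum\nolimits_Cu=(\ell+1)u,\qquad \sum\nolimits_Cu_C=T'_\ell u,
\]
the last formula being the definition of the covariant Hecke operator. The diamond operator $\langle d\rangle'$ is pushforward under multiplication of the level structure by $d$.

Replacing the $\ell$-component of $P$ by the subgroup it generates is a Galois cover $X_{m\ell}\to X_m\times_YY(\ell)$ with group $(\Z/\ell\Z)^\times$. It has trace and pullback maps
\[
\bH(Nm\ell)\xrightarrow{\ \tau_\ell\ }H^1(\bar Y(\ell),\cM_m(1))\xrightarrow{\ \iota_\ell\ }\bH(Nm\ell).
\]
Their composite $\Tr_\ell$ is the sum of the diamond operators in $(\Z/\ell\Z)^\times$. The vanishing of $H^0(\bar Y,\cM_{m\ell})$ shows that $\iota_\ell$ is injective and that \eqref{eq:lift} also holds over $Y(\ell)$.

\subsection{Galois representations associated to newforms}\label{subsec:f}

Put $k=2r-2$, and let $\Ll$ be the sheaf of symmetric tensors in $(T_pE)^{\otimes k}\otimes\cO$. The representation $V_f^\vee$ is the quotient of $H^1(\bar Y_1(N_f),\Ll(1))[1/p]$ on which $T'_\ell=a_\ell$ and $\langle d\rangle'=1$. Let $T_f^\vee$ be the image of the integral cohomology, and put $T_{f,\chi}=T_f^\vee(1-r)\otimes\chi^{-1}$.

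Suppose $N_f\mid N$. Let $\cA$ be the sheaf on $Y$ of continuous functions
\[
\{x\in T_pE\;:\;x\bmod p\text{ generates }C_p\}\longrightarrow({\textstyle\bigwedge^2}T_pE)^{\otimes k}\otimes\cO
\]
that are homogeneous of degree $k$. Pairing with $x^{\otimes k}$ maps $\Ll$ to $\cA$. By Hida's control theorem this map is an isomorphism on the $U_p$-ordinary part of $H^1(\bar Y,-)$. A \emph{test vector} for $f$ amounts to a linear combination of degeneracy maps from $Y$ to $Y_1(N_f)$. Applying the ordinary projector, the Atkin--Lehner operator $w_p$ and a test vector, as in \cite[\S8.1]{BSV}, we get a $G_\Q$-equivariant map
\begin{equation}\label{eq:varpi}
\varpi_f\colon H^1(\bar Y,\cA(1))\longrightarrow T_f^\vee,\qquad \varpi_f\circ T'_\ell=a_\ell\,\varpi_f\quad(\ell\nmid Np).
\end{equation}
No other property of $\varpi_f$ will be used.

\subsection{CM Hecke modules}

\subsubsection{Hecke characters}

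Since $p\nmid 6h_K$, class field theory identifies the pro-$p$ part of $G_K^{\mathrm{ab}}$ with that of $\widehat\cO_K^\times$. Projecting to the factor at $\mathfrak{q}\in\{\pp,\ppb\}$, or at a split prime $\fl$, gives characters
\[
\psi_{\mathfrak q}\colon G_K\to 1+p\Z_p,\qquad \psi_\fl\colon G_K\to G_\ell.
\]
Each is ramified at one prime only, and on inertia there it is the pro-$p$ part of the cyclotomic character. Put $\psi_\fm=\prod_{\fl\mid\fm}\psi_\fl$, and define $\psi_\fmb$ likewise. Then $\psi_\pp\psi_\ppb=\varepsilon\omega^{-1}$, and $\psi_\fm\psi_\fmb$ is the $p$-part of the cyclotomic character modulo $m$. The character
\[
\gamma_m=(\psi_\pp/\psi_\ppb)^{1/2}\cdot\psi_\fm/\psi_\fmb
\]
induces an isomorphism $\Gal(K[mp^\infty]/K)\simeq\Delta_m$. Shapiro's lemma thus gives
\begin{equation}\label{eq:shapiro}
H^1\bigl(K,T_{f,\chi}\otimes\Lambda_m([\gamma_m])\bigr)=H^1_{\mathrm{Iw}}(K[mp^\infty],T_{f,\chi}):=\varprojlim_sH^1(K[mp^s],T_{f,\chi}).
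\end{equation}
Under \eqref{eq:shapiro}, the projection $\Lambda_{m\ell}\to\Lambda_m$ becomes the norm, and multiplication by $[\gamma_m(\sigma)]^{-1}$ becomes the action of $\sigma$.

\subsubsection{Hecke algebras}

For $n$ prime to $p$, let $\bT(n)$ be the $\Lambda$-algebra generated by the diamond operators and the $T'_q$, for all primes $q$, acting on the $T'_p$-ordinary part $\bH(n)^{\mathrm{ord}}$. Both $\bH(n)^{\mathrm{ord}}$ and $\bH_c(n)^{\mathrm{ord}}$ are finite free over $\Lambda$.

\begin{thm}\label{thm:wiles}
Let $\fM\subset\bT(n)$ be a maximal ideal whose residual representation is absolutely irreducible and has two distinct characters on $G_{\Q_p}$. Then $\bT(n)_\fM\simeq\Hom_\Lambda(\bT(n)_\fM,\Lambda)$ as $\bT(n)_\fM$-modules, and $\bH_c(n)_\fM=\bH(n)_\fM$ is free of rank two over $\bT(n)_\fM$. An arithmetic Frobenius at $q\nmid np$ acts on this module with trace $T'_q$.
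\end{thm}

\begin{proof}
Combine \cite[Thm.~2.1 and its corollaries]{Wil} with Hida's control theorem \cite{Hid} and the Eichler--Shimura relation. See also \cite[Prop.~3.3.1]{EPW} and \cite[\S4]{LLZ}.
\end{proof}

Let $\xi$ be a ray class character of $K$ of conductor $\mathfrak f$ prime to $p$, with
\begin{equation}
\xi(\pp)\not\equiv\xi(\ppb)\pmod{\mathfrak P}.\tag{dist}\label{dist}
\end{equation}
Put $M=D_KN_{K/\Q}(\mathfrak f)$, fix $\mathfrak q\in\{\pp,\ppb\}$, and for $m\in\cN(M)$ set
\[
\vartheta=\xi\psi_{\mathfrak q}[\psi_{\mathfrak q}]\colon G_K\to\Lambda^\times,\qquad
\vartheta_m=\vartheta[\psi_\fmb]\colon G_K\to\Lambda_m^\times.
\]
Let $(\Psi,\mathfrak n)$ be $(\vartheta_m^{-1},\mathfrak f\fmb)$ if $\mathfrak q=\pp$, and the conjugate of this pair if $\mathfrak q=\ppb$. A finite order character of $\Delta_m$ specializes $\Psi$ to a Hecke character of infinity type $(-1,0)$ and modulus $\mathfrak n\pp^s$, for some $s\geq1$. Its theta series is an ordinary eigenform of weight $2$ on $\Gamma_1(Mmp^s)$ \cite[Thm.~4.8.2]{Miy}. These specializations separate the elements of $\Lambda_m$, so there is a homomorphism $\lambda_m\colon\bT(Mm)\to\Lambda_m$ with
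\[
\lambda_m(T'_q)=\sum_{N\mathfrak a=q,\ (\mathfrak a,\mathfrak n\pp)=1}\Psi(\mathfrak a),\qquad
\lambda_m(\langle d\rangle')=\epsilon_K(d)\,\Psi((d))/d,
\]
where $\epsilon_K$ is the quadratic character of $K$. It sends the diamond operator of $d\in\Delta_m$ to $[d]$. In particular it is a surjection of $\Lambda_m$-algebras.

For a prime $\ell$ with $m\ell\in\cN(M)$, put
\begin{equation}\label{eq:ab}
\alpha=\vartheta_m(\fl)^{-1},\qquad\beta=\vartheta_m(\flb)^{-1}.
\end{equation}
Then $\lambda_m(T'_\ell)=\alpha+\beta$ and $\lambda_m(\langle\ell\rangle')=\alpha\beta/\ell$. After projection to $\Lambda_m$, the map $\lambda_{m\ell}$ sends $T'_\ell$ to $\alpha$ and agrees with $\lambda_m$ on the other generators.

\subsubsection{Theta classes}

Define
\[
L_m=\bigl\{u\in\bH(Mm)^{\mathrm{ord}}\;:\;(\ker\lambda_m)u=0,\ \ \sigma u=\vartheta_m(\sigma)u\text{ for all }\sigma\in G_K\bigr\}.
\]

\begin{prop}\label{prop:theta}
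Every element of $L_1$ is the first member of a family $\theta_m\in L_m$, indexed by $m\in\cN(M)$, which satisfies the distribution relations
\begin{equation}\label{eq:distribution}
\tau_\ell\,\theta_{m\ell}=\alpha^{-1}\Bigl((\theta_m)_C-\frac{\beta}{\ell}\,\theta_m\Bigr)
\qquad\text{for all primes $\ell$ with $m\ell\in\cN(M)$.}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: $L_m$ is free of rank one over $\Lambda_m$.}
By \eqref{dist}, Theorem~\ref{thm:wiles} applies to the maximal ideal $\fM\supset\ker\lambda_m$. The annihilator of $\ker\lambda_m$ in $\bT(Mm)_\fM$ is then isomorphic to $\Hom_\Lambda(\Lambda_m,\Lambda)\simeq\Lambda_m$. So the submodule of $\bH(Mm)_\fM$ killed by $\ker\lambda_m$ is free of rank two over $\Lambda_m$. It has the same Frobenius traces as $\Ind_K^\Q\vartheta_m$, which is residually absolutely irreducible. The two representations are therefore isomorphic \cite[Thm.~1]{Car}. The claim follows because $\vartheta_m$ and $\vartheta_m^\cc$ are residually distinct.

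\emph{Step 2: for $u\in L_m$, the class $s_\ell u:=\alpha^{-1}\iota_\ell(u_C-\frac\beta\ell u)$ lies in $L_{m\ell}^{G_\ell}$.}
The map $s_\ell$ has $(\Z/\ell\Z)^\times$-invariant image. It commutes with $G_K$, with the diamond operators and with $T'_q$ for $q\neq\ell$. It remains to see that $T'_\ell$ acts on $s_\ell u$ by $\alpha$.

Write a point of $X_{m\ell}$ as $(E,\mathbf x,P)$, with $\mathbf x$ the level structure at $Mmp^\infty$ and $P$ of order $\ell$, and let $C=\langle P\rangle$. At this level $T'_\ell$ is the sum over the $(E',\mathbf x',P')$ that an $\ell$-isogeny carries to $(E,\mathbf x,P)$. Necessarily $E'=E/C$, and the isogeny is dual to the quotient map. The group $\langle P'\rangle$ runs once through the $\ell$ subgroups of order $\ell$ of $E'$ other than $C_0=E[\ell]/C$. At $(E',\mathbf x')$, the class $u$ pulls back to $u_C$, and the class $u_{C_0}$ to $\langle\ell\rangle'u=\frac{\alpha\beta}{\ell}u$. Hence
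\[
T'_\ell\Bigl(u_C-\frac\beta\ell u\Bigr)
=\Bigl((\alpha+\beta)u_C-\frac{\alpha\beta}{\ell}u\Bigr)-\beta u_C
=\alpha\Bigl(u_C-\frac\beta\ell u\Bigr).
\]

\emph{Step 3: induction on $m$.}
As $\iota_\ell$ is injective, \eqref{eq:distribution} is equivalent to $\Tr_\ell\theta_{m\ell}=s_\ell\theta_m$. Let $m>1$, suppose that the $\theta_d$ have been chosen for the proper divisors $d$ of $m$, and let $e$ generate $L_m$. For $\ell\mid m$, the operator $\Tr_\ell$ acts on $L_m$ as a unit times the norm element of $G_\ell$. By Steps 1 and 2,
\[
s_\ell\theta_{m/\ell}=x_\ell\Tr_\ell e\qquad\text{for a unique }x_\ell\in\Lambda_{m/\ell}\subset\Lambda_m.
\]
For distinct $\ell,\ell'\mid m$ we have $\Tr_{\ell'}s_\ell\theta_{m/\ell}=s_\ell s_{\ell'}\theta_{m/\ell\ell'}$. This is symmetric in $\ell$ and $\ell'$, since degeneracy maps at different primes commute. Hence $\pi_{\ell'}x_\ell=\pi_\ell x_{\ell'}$, where $\pi_\ell\colon\Lambda_m\to\Lambda_{m/\ell}\subset\Lambda_m$ is the projection.

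Start from $x=0$, and for each $\ell\mid m$ in turn replace $x$ by $x+x_\ell-\pi_\ell x$. This achieves $\pi_\ell x=x_\ell$, and by the last identity it preserves the equalities $\pi_{\ell'}x=x_{\ell'}$ already achieved. Then $\theta_m=xe$ satisfies $\Tr_\ell\theta_m=s_\ell\theta_{m/\ell}$ for all $\ell\mid m$.
\end{proof}

\begin{defn}\label{def:system}
Let $M\mid N$. A \emph{theta system} of level $N$ and character $\vartheta$ is the image of a family $(\theta_m)_{m\in\cN(N)}$ as above under a fixed $\Lambda$-linear combination of pullbacks by degeneracy maps $Y_N\to Y_M$.
\end{defn}

These pullbacks commute with $G_K$ and with the operations at primes $\ell\nmid N$. By \eqref{eq:lift}, a theta system therefore consists of classes
\[
\theta_m\in H^1\bigl(Y_K,\cM_m(1)\otimes\vartheta_m^{-1}\bigr)
\]
satisfying \eqref{eq:distribution} and $T'_\ell\theta_m=(\alpha+\beta)\theta_m$. They lift to compactly supported cohomology of $Y_K$, by Theorem~\ref{thm:wiles} and the vanishing of $H^0_c(\bar Y,-)$.

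\subsection{Diagonal classes}\label{subsec:diag}

\subsubsection{The trilinear form}

Fix a generator of $\widehat\Z(1)$, so that the Weil pairings $\{\ ,\ \}$ on $T_pE$ and on $E[m]=\prod E[\ell]$ take values in $\Z_p$ and $\Z/m\Z$. Let $x\in T_pE$ reduce to a generator of $C_p$, and let $(y,P)$ and $(z,Q)$ lie in the fibre of $X_m$. Then $\{x,y\}$ and $\{x,z\}$ are units. If $\{y,z\}$ and $\{P,Q\}$ are also units, put
\begin{equation}\label{eq:det}
\Det_m(x;y,P;z,Q)=t^{1-r}\,[t]_p^{1/2}\,\omega(\{y,z\})^{-1}\,[\{P,Q\}]_m\,(x\wedge y)^{\otimes k},
\qquad t=\frac{\{x,y\}\{y,z\}}{\{x,z\}}.
\end{equation}
Otherwise put $\Det_m=0$. This function is continuous. Scaling $x$, $y$ or $z$ by $d\in\Z_p^\times$ multiplies it by $d^k$, $\omega(d)^{-1}[d]_p$ or $\omega(d)^{-1}$, respectively. For $m=1$ it is the invariant of \cite[\S8.1]{BSV} for these three weights.

Multiplying all the Weil pairings by $d$ multiplies the scalar factor in \eqref{eq:det} by
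\[
\nu_m(d)=d^{1-r}\omega(d)^{-1}[d]_p^{1/2}[d]_m.
\]
We also view $\nu_m$ as a character of $G_\Q$, through the cyclotomic character. Integration against $\Det_m$ is then a morphism of sheaves on $Y$,
\[
I_m\colon\cM_m\hat\otimes_\cO\cM_m\longrightarrow\cA\hat\otimes_\cO\Lambda_m(\nu_m).
\]
An $\ell$-isogeny multiplies Weil pairings by $\ell$, so on cohomology
\begin{equation}\label{eq:IT}
I_m\circ T'_\ell=\nu_m(\ell)\,T'_\ell\circ I_m\qquad(\ell\nmid Nmp).
\end{equation}
The map $I_m$ is $\Lambda_m$-linear in the first variable. In the second it is linear through the endomorphism $a\mapsto a^\circ$ of $\Lambda_m$ that sends $1+p\Z_p$ to $1$ and fixes each $G_\ell$.

\subsubsection{Diagonal classes as cup products}

The rest of this section is not needed for the norm relations. Let $Z$ be a smooth affine curve over a number field $F$, with diagonal $\delta\colon Z\to Z^3$. Let $\cF_0,\cF_1,\cF_2$ be lisse sheaves of finite free modules over a common coefficient ring, and let $D$ be a global section of their tensor product. The class $\delta_*D$ lies in $H^4(Z^3,(\cF_0\boxtimes\cF_1\boxtimes\cF_2)(2))$. As $\bar Z^3$ has no cohomology in degree $4$, Hochschild--Serre and K\"unneth turn it into a class
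\[
\AJ(D)\in H^1\bigl(F,H^1(\bar Z,\cF_0)\otimes H^1(\bar Z,\cF_1)\otimes H^1(\bar Z,\cF_2)(2)\bigr).
\]

\begin{lem}\label{lem:cup}
For $i=1,2$, let $\eta_i$ be a character of $G_F$ and let $u_i\in H^1_c(Z,\cF_i^\vee(1)\otimes\eta_i)$. Let $u_i^*\colon H^1(\bar Z,\cF_i)\to\eta_i$ be the Poincar\'e pairing with $u_i$. Then, with a sign depending only on conventions,
\[
(1\otimes u_1^*\otimes u_2^*)\,\AJ(D)=\pm\,\HS(D\cup u_1\cup u_2).
\]
\end{lem}

\begin{proof}
Let $p_0,p_1,p_2\colon Z^3\to Z$ be the projections. The class $p_1^*u_1\cup p_2^*u_2$ has compact support along the fibres of $p_0$. Cup product with it, followed by the trace along $p_0$, is a morphism
\[
Rp_{0*}(\cF_0\boxtimes\cF_1\boxtimes\cF_2)\longrightarrow\cF_0\otimes\eta_1\eta_2[-2]
\]
of complexes on $Z$. It is therefore compatible with the Hochschild--Serre spectral sequences. On $H^3(\bar Z^3,-)$ it induces $\pm1\otimes u_1^*\otimes u_2^*$. By the projection formula and $p_0\circ\delta=\mathrm{id}$, it sends $\delta_*D$ to $D\cup u_1\cup u_2$.
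\end{proof}

\subsubsection{The big diagonal class}\label{subsubsec:big}

From now on, $\xi_1$ and $\xi_2$ are ray class characters of conductor prime to $p$ satisfying \eqref{dist} and
\begin{equation}
\xi_1\xi_2((n))=1\quad\text{for all integers $n>0$ prime to their conductors.}\tag{sd}\label{sd}
\end{equation}
Let $M_1,M_2$ be the corresponding levels, and let $N$ be any common multiple of $N_f,M_1,M_2$ prime to $p$. Put $\vartheta^{(i)}=\xi_i\psi_\ppb[\psi_\ppb]$.

We recall the definition of the class to be extended (\cite[\S8.1]{BSV}, \cite[\S3.4]{CD}). Let $\cB$ be the sheaf of continuous $\Lambda$-valued functions on the fibres of $X_1$ that are homogeneous of weight $\omega^{-1}[\,\cdot\,]_p$. Its $\Lambda$-dual is a direct summand of $\cM_1$. A level $N$ test vector for the CM Hida family attached to $\xi_i$ defines a map
\[
\varpi_i\colon H^1(\bar Y,\cB)\longrightarrow H^1(\bar Y_{M_i},\cB)\longrightarrow
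\Hom_\Lambda\bigl(\bH_c(M_i)^{\mathrm{ord}},\Lambda\bigr)\longrightarrow\Ind_K^\Q(\vartheta^{(i)})^{-1}.
\]
The first arrow is the $\Lambda$-linear combination of degeneracy pushforwards given by the test vector; this also accounts for theta series with imprimitive modulus. The second is the Poincar\'e pairing. The third is the projection to the Hecke quotient belonging to the family. In \cite{CD} the third module is rewritten by Ohta's duality, which twists the last one by $\varepsilon\omega^{-1}[\varepsilon]_p$ and makes it $\Ind_K^\Q\xi_i^{-1}\psi_\pp[\psi_\pp]$.

The function $\Det_1$ is a section of $\cA\hat\otimes\cB\hat\otimes\cB^\circ\otimes\nu_1$, where $\circ$ specializes the second CM family to weight $2$. The big diagonal class is
\[
\kappa=(\varpi_f\otimes\varpi_1\otimes\varpi_2^\circ)\,\AJ(\Det_1).
\]
Its two components under Shapiro's lemma are obtained by restricting to $K$ and projecting each induced representation to a line. We call them $\kappa_{\mathrm I}$ and $\kappa_{\mathrm{II}}$. They correspond to the lines $\vartheta^{-1}$ and $\vartheta'^{-1}$, where
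\begin{equation}\label{eq:cases}
\vartheta=\xi_1\psi_\ppb[\psi_\ppb],\qquad
\vartheta'=\begin{cases}\xi_2\psi_\ppb[\psi_\ppb]&\text{in case I,}\\ \xi_2^\cc\psi_\pp[\psi_\pp]&\text{in case II.}\end{cases}
\end{equation}

\section{Main theorems}

Cases I and II are treated together. Let $(\theta_m)$ and $(\theta'_m)$ be theta systems of level $N$ with the characters $\vartheta$ and $\vartheta'$ of \eqref{eq:cases}.

\subsection{Construction}

For $m\in\cN(N)$ consider
\[
\theta_m\cup\theta'_m\in H^2\bigl(Y_K,(\cM_m(1)\otimes\vartheta_m^{-1})\hat\otimes_\cO(\cM_m(1)\otimes\vartheta_m'^{-1})\bigr).
\]

\begin{defn}
Put $\bchi_m=\varepsilon^{-r}\nu_m^{-1}\vartheta_m\vartheta_m'^{\circ}$, and define
\[
\bz_m=\varpi_f\circ\HS\circ I_m(\theta_m\cup\theta'_m)\in H^1\bigl(K,T_f^\vee(1-r)\otimes\Lambda_m(\bchi_m^{-1})\bigr).
\]
\end{defn}

On $G_K$ we have $\varepsilon^r\nu_m=\psi_\pp\psi_\ppb[\psi_\pp\psi_\ppb]^{1/2}[\psi_\fm\psi_\fmb]$. Substituting \eqref{eq:cases} gives
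\begin{equation}\label{eq:chi}
\bchi_m=\chi_*[\gamma_m]^{-1},\qquad
\chi_*=\begin{cases}\xi_1\xi_2\,\psi_\ppb/\psi_\pp&\text{in case I,}\\ \xi_1\xi_2^\cc&\text{in case II.}\end{cases}
\end{equation}
By \eqref{eq:shapiro}, the class $\bz_m$ belongs to $H^1_{\mathrm{Iw}}(K[mp^\infty],T_{f,\chi_*})$. The norm relations at $p$ are thus automatic.

\subsection{Proof of the tame norm relations}

Let $\ell$ be a prime with $m\ell\in\cN(N)$. Let $\alpha,\beta$ and $\alpha',\beta'$ be the elements \eqref{eq:ab} for $\vartheta$ and $\vartheta'$, acting on the first and the second tensor factor respectively. Let
\[
\rho_\ell\colon\cM_{m\ell}\hat\otimes\cM_{m\ell}\longrightarrow\cM_m\hat\otimes\cM_m
\]
be the map that restricts a measure to the locus where the $\ell$-components of $P$ and $Q$ are independent, and then forgets those components.

\begin{prop}\label{prop:key}
We have
\[
\rho_\ell(\theta_{m\ell}\cup\theta'_{m\ell})
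=\Bigl(1-\frac{T'_\ell}{\alpha\alpha'}+\frac{\beta\beta'}{\ell\alpha\alpha'}\Bigr)(\theta_m\cup\theta'_m).
\]
\end{prop}

\begin{proof}
Put $u=\theta_m$ and $v=\theta'_m$. By \eqref{eq:distribution},
\[
U:=\alpha\,\tau_\ell\theta_{m\ell}=u_C-\frac\beta\ell u,\qquad
V:=\alpha'\tau_\ell\theta'_{m\ell}=v_C-\frac{\beta'}\ell v.
\]
Two nonzero points of $E[\ell]$ are independent exactly when the lines $C,C'$ that they span differ. So the sheaf map $\rho_\ell$ is $\tau_\ell\otimes\tau_\ell$ followed by the sum over all pairs $(C,C')$ minus the sum over the pairs with $C=C'$. On cohomology this reads
\[
\alpha\alpha'\rho_\ell(\theta_{m\ell}\cup\theta'_{m\ell})
=\Bigl(\sum\nolimits_CU\Bigr)\cup\Bigl(\sum\nolimits_CV\Bigr)-\sum\nolimits_C(U\cup V).
\]
Since $\sum_Cu_C=(\alpha+\beta)u$ and $\sum_Cv_C=(\alpha'+\beta')v$, the two terms are
\begin{align*}
\Bigl(\sum\nolimits_CU\Bigr)\cup\Bigl(\sum\nolimits_CV\Bigr)
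&=\Bigl(\alpha-\frac\beta\ell\Bigr)\Bigl(\alpha'-\frac{\beta'}\ell\Bigr)\,u\cup v,\\
\sum\nolimits_C(U\cup V)
&=\Bigl(T'_\ell-\frac{\beta'(\alpha+\beta)+\beta(\alpha'+\beta')}{\ell}+\frac{(\ell+1)\beta\beta'}{\ell^2}\Bigr)(u\cup v).
\end{align*}
Their difference is $(\alpha\alpha'-T'_\ell+\beta\beta'/\ell)(u\cup v)$.
\end{proof}

\subsection{Anticyclotomic Iwasawa cohomology classes}

\begin{thm}\label{thm:main}
Assume \eqref{spl}, \eqref{ord} and \eqref{cn}. Let $\xi_1$, $\xi_2$, $N$ and the test vectors be as in \S\ref{subsubsec:big}, and let $\phi\colon\Gamma^-\to\cO^\times$ be a continuous character. Put $\chi=\xi_1\xi_2\phi$ in case~I and $\chi=\xi_1\xi_2^\cc\phi$ in case~II. There are classes
\[
\bz_{\chi,m}\in H^1_{\mathrm{Iw}}(K[mp^\infty],T_{f,\chi}),\qquad m\in\cN(N),
\]
such that, for every prime $\ell$ with $m\ell\in\cN(N)$,
\[
\Norm^{K[m\ell]}_{K[m]}\bz_{\chi,m\ell}=P_\fl(\Frob_\fl)\,\bz_{\chi,m}.
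\]
Moreover, $\bz_{\chi,1}$ is the twist by $\chi_*\chi^{-1}$ of $\kappa_{\mathrm I}$ in case~I, and of $\kappa_{\mathrm{II}}$ in case~II.
\end{thm}

\begin{proof}
By \eqref{eq:det}, the map $I_{m\ell}$ followed by $\Lambda_{m\ell}\to\Lambda_m$ is $I_m\circ\rho_\ell$. Proposition~\ref{prop:key}, together with \eqref{eq:IT} and \eqref{eq:varpi}, shows that this projection sends $\bz_{m\ell}$ to
\[
\Bigl(1-\frac{a_\ell\,\nu_m(\ell)}{\alpha\alpha'^\circ}+\frac{\beta\beta'^\circ}{\ell\,\alpha\alpha'^\circ}\Bigr)\bz_m.
\]
The definition of $\bchi_m$ gives
\[
\bchi_m(\fl)=\frac{\ell^r\nu_m(\ell)}{\alpha\alpha'^\circ},\qquad
\bchi_m(\flb)=\frac{\ell^r\nu_m(\ell)}{\beta\beta'^\circ},
\]
and these two values are inverse to each other by \eqref{eq:chi} and \eqref{sd}. The factor above is therefore
\begin{equation}\label{eq:euler}
1-a_\ell\ell^{-r}\bchi_m(\fl)+\ell^{-1}\bchi_m(\fl)^2.
\end{equation}

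The character $\chi_*\chi^{-1}$ factors through $\Gamma^-$. Let $\bz_{\chi,m}$ be the image of $\bz_m$ under the automorphism of $\Lambda_m$ that fixes each $G_\ell$ and sends $[\gamma_1(\sigma)]$ to $\chi_*\chi^{-1}(\sigma)[\gamma_1(\sigma)]$. This automorphism replaces $\bchi_m$ by $\chi[\gamma_m]^{-1}$, and hence \eqref{eq:euler} by $P_\fl([\gamma_m(\fl)]^{-1})$. Under \eqref{eq:shapiro} the latter acts as $P_\fl(\Frob_\fl)$. This proves the norm relation for any two theta systems.

It remains to choose the systems so that $\bz_1$ is the required component of $\kappa$. Consider the last arrow in the definition of $\varpi_1$, followed by the projection to the line $\vartheta^{-1}$. Since $\bH_c(M_1)^{\mathrm{ord}}$ is finite free over $\Lambda$, this functional is evaluation at an element $e\in\bH_c(M_1)^{\mathrm{ord}}$. The element $e$ is a Hecke eigenvector on which $G_K$ acts by $\vartheta$. By the Eichler--Shimura relation, its eigenvalues away from $M_1p$ are those of $\lambda_1$. The family $\lambda_1$ is new of tame level $M_1$, so strong multiplicity one gives $e\in L_1$.

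Extend $e$ by Proposition~\ref{prop:theta}, and pull back to level $N$ by the transpose of the first arrow in $\varpi_1$. We obtain a theta system such that the $\vartheta^{-1}$-component of $\varpi_1$ is the Poincar\'e pairing with $\theta_1$. Choose $(\theta'_m)$ from $\varpi_2$ in the same way. Modulo any open ideal of $\Lambda$, the section $\Det_1$ lies in a tensor product of finite free subsheaves, so Lemma~\ref{lem:cup} applies to it. Since $\Det_1\cup\,\theta_1\cup\theta'_1=I_1(\theta_1\cup\theta'_1)$, the lemma identifies the required component of $\kappa$ with $\pm\bz_1$. Replacing $(\theta_m)$ by $(-\theta_m)$ if necessary removes the sign.
\end{proof}

\section{Anticyclotomic Euler systems}

\subsection{Selmer groups}

Let $\chi$ be a Hecke character as in Theorem~\ref{thm:main}, and write $T=T_{f,\chi}$ and $V=V_{f,\chi}$. By \eqref{ord}, the restriction of $V_f^\vee$ to $G_{\Q_p}$ has an unramified quotient of dimension one. An arithmetic Frobenius acts on it by the unit root $\alpha_p$ of $X^2-a_pX+p^{2r-1}$. For $v\mid p$, twisting gives an exact sequence $0\to V^+\to V\to V^-\to0$ of $G_{K_v}$-modules. Put
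\[
(W_\pp,W_\ppb)=\begin{cases}(0,V)&\text{in case I (relaxed-strict),}\\ (V^-,V^-)&\text{in case II (ordinary).}\end{cases}
\]
For a finite extension $F/K$, let $\Sel(F,T)\subset H^1(F,T)$ consist of the classes that become unramified in $H^1(F_w,V)$ for all $w\nmid p$, and zero in $H^1(F_w,W_v)$ for all $w\mid v\mid p$.

\subsection{Local conditions}

\begin{thm}\label{thm:local}
In both cases, $\bz_{\chi,m}\in\varprojlim_s\Sel(K[mp^s],T)$ for all $m\in\cN(N)$.
\end{thm}

\begin{proof}
At $w\nmid p$, both $V$ and $V^\vee(1)$ are pure of weight $-1$ and so have no invariants. Then $H^1(F_w,V)=0$, and there is nothing to prove.

Let $v\mid p$, and let $W$ be the image of $T$ in $W_v$. We show that $\bz_{\chi,m}$ maps to zero in
\[
\mathcal H=H^1\bigl(K_v,W\otimes\Lambda_m([\gamma_m])\bigr).
\]
This assertion is invariant under twisting, so we take $\chi=\chi_*$.

\emph{Step 1: $\mathcal H$ is torsion-free over $\Lambda$.}
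The module $\mathcal H$ is finitely generated, and its torsion submodule is the sum of the groups $H^0(K[mp^\infty]_w,W)$ over $w\mid v$ \cite[\S2.1]{PR}. Write $v^{h_K}=(\pi)$, and let $\sigma\in G_{K_v}$ lift the geometric Artin symbol of $\pi/\bar\pi$. By global reciprocity $\sigma$ is trivial in $\Gamma^-$, so a power of $\sigma$ fixes $K[mp^\infty]$. We have $\varepsilon(\sigma)=\bar\pi^{-2}$. Up to roots of unity, the eigenvalues of $\sigma$ on $V$ are thus $\alpha_p^{-h_K}\bar\pi^{2r-2}$ and $\alpha_p^{h_K}\bar\pi^{-2r}$. Both have complex absolute value $p^{-h_K/2}$, so the invariants vanish.

For a finite order character $\eta$ of $1+p\Z_p$, specialize $\Lambda$ by $[d]\mapsto d^k\eta(d)$ and invert $p$. Let $\bz_\eta$ and $W_\eta$ be the resulting specializations of $\bz_m$ and of $W\otimes\Lambda_m([\gamma_m])$. The specialization of $\mathcal H$ embeds in $H^1(K_v,W_\eta)$, and by Step 1 the module $\mathcal H$ embeds in a free $\Lambda$-module. So it suffices to show that $\bz_\eta$ vanishes in $H^1(K_v,W_\eta)$ for every $\eta$.

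\emph{Step 2: $H^1_g(K_v,W_\eta)=0$.}
By \eqref{eq:chi}, the specialization of $\bchi_m^{-1}$ is $(\psi_\pp/\psi_\ppb)^j$ up to finite order, with $j=r$ in case~I and $j=r-1$ in case~II. Give $\varepsilon$ Hodge--Tate weight $-1$. The specializations of $V^\pm$ then have the following weights.
\begin{center}
\begin{tabular}{c|c|c}
 & $V^+$ & $V^-$\\ \hline
at $\pp$ & $-r-j$ & $r-1-j$\\
at $\ppb$ & $-r+j$ & $r-1+j$
\end{tabular}
\end{center}
In both cases all weights of $W_\eta$ are $\geq0$, so $D_{\mathrm{dR}}(W_\eta)=\mathrm{Fil}^0$. By \cite[Cor.~3.8.4]{BK},
\[
\dim H^1_g(K_v,W_\eta)=\dim D_{\mathrm{dR}}(W_\eta)/\mathrm{Fil}^0+\dim H^0(K_v,W_\eta)+\dim D_{\mathrm{cris}}(W_\eta^\vee(1))^{\varphi=1}.
\]
The last two terms vanish as well, because the Frobenius eigenvalues of $W_\eta$ and of $W_\eta^\vee(1)$ have weight $-1$.

\emph{Step 3: $\bz_\eta$ lies in $H^1_g$ at $v$.}
This can be checked over a finite extension $F$ of $K$. After specialization, the scalar factor in \eqref{eq:det} is locally constant. Choose $s$ so that it depends on $y$ and $z$ only modulo $p^s$. Let $X_{m,s}\to Y$ be the finite cover with fibre $\{(y\bmod p^s,P)\}$, and put $Z=X_{m,s}\times_YX_{m,s}$. The specialization of $I_m$ factors through the tensor product of the maps
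\begin{align*}
\cM_m&\to\cO[X_{m,s}]\otimes\Ll,& (y,P)&\mapsto(y\bmod p^s,P)\otimes y^{\otimes k},\\
\cM_m&\to\cO[X_{m,s}],& (z,Q)&\mapsto(z\bmod p^s,Q).
\end{align*}
Take $F$ so that $\psi_\fmb=1$ and $\psi_\pp\equiv\psi_\ppb\equiv1\pmod{p^s}$ on $G_F$. Then $\vartheta_m|_{G_F}$ and $\vartheta'_m|_{G_F}$ act on the two targets by scalars. So $\theta_m$ and $\theta'_m$ give compactly supported classes $u_1$ and $u_2$ on $Z_F$, with coefficients in $\Ll$ and in $\cO$, each twisted by a character of $G_F$. The restriction of $\bz_\eta$ to $F$ is the image of $\HS(u_1\cup u_2)$ under a map of $G_F$-representations.

By Lemma~\ref{lem:cup}, $\HS(u_1\cup u_2)$ is in turn such an image of $\AJ(D)$, where $D$ is the identity section of $\Ll\otimes\Ll^\vee\otimes\cO$. Let $\mathcal E^k$ be the $k$-th fibre power of the universal elliptic curve over $Z$. After inverting $p$, the class $\AJ(D)$ is the Abel--Jacobi image of the diagonal cycle $\mathcal E^k\subset\mathcal E^k\times\mathcal E^k\times Z$, cut out by the usual projectors onto symmetric powers (cf.\ \cite[\S3.2]{BSV}). Abel--Jacobi images of homologically trivial cycles on smooth varieties over $p$-adic fields lie in $H^1_g$ \cite[Thm.~B]{NN}. This proves Step 3, and with it the theorem.
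\end{proof}

\begin{proof}[Proof of Theorem A]
Let $q$ be a prime inert in $K$. If $\pp^{h_K}=(\pi)$, then $\pi/\bar\pi$ is not a root of unity, so $\pp$ has infinite order in the Galois group of the anticyclotomic $\Z_q$-extension. Reduction modulo $\mathfrak P$ is injective on $\mu_{q^\infty}$. We can therefore choose a ring class character $\xi_1$ of $q$-power conductor such that $\xi_1(\pp)^2$ is congruent neither to $1$ nor to $\chi_0(\pp)^2$.

Take $\xi_2=\chi_0\xi_1^{-1}$ in case~I, and the conjugate of this character in case~II. Then \eqref{dist} and \eqref{sd} hold. Every split prime dividing $N=\mathrm{lcm}(N_f,M_1,M_2)$ divides $N_fc$, so $\cN(N_fc)\subset\cN(N)$. Let $z_{m,s}$ be the image of $\bz_{\chi,m}$ in $H^1(K[mp^s],T_{f,\chi})$. Parts (1) and (2) follow from Theorem~\ref{thm:main}, and part (3) from Theorem~\ref{thm:local}. If $\cO$ had to be enlarged to contain the values of $\xi_1$, then the coordinates of the classes in a basis over the original ring still satisfy (1) and (3).
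\end{proof}

\end{document}
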